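\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Subcanonical curves on hypersurfaces]{Subcanonical curves on
hypersurfaces and a question of Griffiths and Harris}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J60, 14J70}
\keywords{Vector bundles, hypersurfaces, subcanonical curves,
infinitesimal neighbourhoods}

\begin{abstract}
Every smooth hypersurface of degree at least three in $\PP^4$ contains
smooth subcanonical curves which are not cut out by any surface. These
curves, and the stable rank two bundles attached to them, can be chosen
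to extend to any prescribed infinitesimal neighbourhood of the
hypersurface and no further.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth ample divisor in a smooth projective variety $Y$,
and let $X_m\subset Y$ be the divisor $mX$, so that $X_1=X$. The {\it
order} of a vector bundle $E$ on $X$ is the supremum of those $m$ for
which $E$ is the restriction of a vector bundle on $X_m$. When $\dim
X=3$, a smooth curve $C\subset X$ is said to {\it extend} to $X_m$ if
$C=C'\cap X$ as schemes, for a closed subscheme $C'\subset X_m$ which is
locally defined by two equations. The order of $C$ is defined
accordingly. A curve which is the scheme-theoretic intersection of $X$
with a surface in $Y$ has infinite order, and $C$ extends to $X_2$
exactly when the sequence
\begin{equation}\label{normal}
0\to N_{C/X}\to N_{C/Y}\to N_{X/Y}|_C\to 0
\end{equation}
splits (Lemma \ref{curves}).

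Griffiths and Harris \cite{GH} asked whether every curve on a general
threefold of degree at least six in $\PP^4$ is cut out by a surface. The
answer is no for arbitrary curves and yes for arithmetically Gorenstein
curves (Remark \ref{history} below). Between these two classes lie the
subcanonical curves, those with $\omega_C\cong\OO_C(k)$ for some $k$,
which correspond to rank two bundles. We settle two questions which, as
far as we know, were open. Is every smooth subcanonical curve on such a
threefold cut out by a surface? Is a smooth curve cut out by a surface
once (\ref{normal}) splits, or once it extends to some fixed $X_m$? Both
answers are negative.

By a {\it symplectic} bundle we mean a vector bundle $V$ with a
non-degenerate alternating form $\Lambda^2V\to\OO$. We prove the
following.

\begin{thm}\label{main}
Let $Y$ be a smooth projective variety of dimension $n+1\geq 4$ over an
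algebraically closed field of characteristic zero, with a very ample line
bundle $\OO(1)$. There is an integer $d_0$, equal to $3$ for
$(\PP^{n+1},\OO(1))$, such that the following hold for every $d\geq d_0$,
every smooth $X\in|\OO(d)|$ and every $j\geq 1$.
\begin{enumerate}
\item $X$ carries a symplectic bundle $E$ of order exactly $j$, whose
rank is $n-1$ if $n$ is odd and $n$ if $n$ is even.
\item If $n=3$, then $X$ contains a smooth connected curve $C$ of order
exactly $j$, with $\omega_C\cong\omega_X(2t)|_C$ for some $t$. In
particular,
\begin{enumerate}
\item $C$ is not the scheme-theoretic intersection of $X$ with a surface
in $Y$;
\item the sequence {\rm (\ref{normal})} splits if and only if $j\geq 2$.
\end{enumerate}
\item If $X$ is a hypersurface in $\PP^4$, then the curve in {\rm (2)} is
subcanonical, and the rank two bundle in {\rm (1)} can be taken to be
stable.
\end{enumerate}
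\end{thm}

\noindent{\it Remarks}:
\begin{enumerate}
\item\label{history} Voisin \cite{V} found the first curves on a general
threefold in $\PP^4$ which are not cut out by surfaces. Mohan Kumar, Rao
and Ravindra \cite{MRR2} gave arithmetically Cohen--Macaulay examples of
codimension two, including some for which the normal bundle sequence does
not split. In the other direction, an arithmetically Cohen--Macaulay rank
two bundle on a general threefold of degree at least six is a sum of line
bundles, so that the arithmetically Gorenstein curves on such a threefold
are complete intersections \cite{MRR1}, \cite{R}.

\item For a smooth curve on a smooth complete intersection surface, the
splitting of the normal bundle sequence forces the curve to be cut out by
a hypersurface \cite{HH}; see also \cite{EGPS}. Part (2) shows that in
codimension two neither this criterion nor any analogue of fixed finite
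order holds.

\item The obstruction to extending a bundle from $X_m$ to $X_{m+1}$ lies
in $\HH^2(X,\sEnd(E)(-md))$, which vanishes for large $m$. Hence a bundle
whose order is large enough extends to the formal completion, and then to
a Zariski neighbourhood of $X$ by Grothendieck's theorem \cite{SGA2}; see
\cite{RT}. By part (1), the order needed cannot be bounded in terms of
$X\subset Y$ and the rank.

\item Line bundles have infinite order, so the rank in part (1) is optimal
for $n=3$. We do not know whether it is optimal for $n\geq 4$. Some
condition on $d$ is needed, since every bundle on a hyperplane extends by
projection from a point.

\item The class of $E$ in $K_0(X)$ is, by construction, a combination of
the $\OO_X(k)$. Thus $C$ is rationally equivalent to a multiple of
$c_1(\OO_X(1))^2$, and the theorem has no bearing on the questions of
\cite{GH} about Chow groups. We also make no claim about set-theoretic
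intersections.
\end{enumerate}

Here is an outline of the argument. Let $f$ be the equation of $X$. We
start from the kernel $K$ of a matrix of linear forms on $Y$. Its
restriction to $X$ has only one extension to each $X_m$, while its first
cohomology module contains an element killed by $f^j$ but not by
$f^{j-1}$. That element yields a section over $X$ which extends to $X_j$
and no further, and the quotient by this section is a bundle of order $j$
and of large rank (Proposition \ref{seed}). We make it symplectic and then
lower the rank two at a time, replacing $V$ by $L^{\perp}/L$ for a very
negative line subbundle $L$. This step is the familiar monad construction
of null correlation bundles, as in \cite{Ein}. What we need to know is
that it does not increase the order to which the bundle extends
(Proposition \ref{rebuild}). On a threefold, the cohomology group which
obstructs the obvious argument is non-zero. We use the symplectic form to
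move the obstruction into a different group, which vanishes.

\section{Bundles of prescribed order}

Throughout, $Y$ and $\OO(1)$ are as in Theorem \ref{main}, and $X$ is a
smooth divisor of dimension $n\geq 3$ defined by $f\in\HH^0(Y,\OO(d))$.
By Kodaira's theorem,
\begin{equation}\label{kodaira}
\HH^q(X,\OO_X(t))=0\qquad (t<0,\ q<n).
\end{equation}
By Serre duality and Serre vanishing, any vector bundle $F$ on $X$
satisfies
\begin{equation}\label{serre}
\HH^q(X,F(t))=0\qquad (t\ll 0,\ q<n).
\end{equation}
Since $X_m$ and $X$ have the same points, a map of bundles on $X_m$ is an
isomorphism, or the inclusion of a subbundle, if and only if its
restriction to $X$ is. We record three standard lifting statements.

\begin{lemma}\label{lift}
Let $F'$ be a vector bundle on $X_m$ and let $F=F'|_X$. In each of the
following, assume the stated vanishing for $1\leq i<m$.
\begin{enumerate}
\item If $\HH^{q+1}(X,F(-id))=0$, then $\HH^q(X_m,F')\to\HH^q(X,F)$ is
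surjective.
\item If $\HH^1(X,\sEnd(F)(-id))=0$ and $F''$ is another extension of $F$
to $X_m$, then the identity of $F$ extends to an isomorphism $F'\cong
F''$.
\item If $F=A\oplus B$ and $\HH^1(X,\sHom(A,B)(-id))=0$, then $A$ extends
to a subbundle of $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $F'\to F$ has a filtration with quotients $F(-id)$, $1\leq
i<m$. This gives (1), and (2) is (1) applied to $\sHom(F',F'')$ with
$q=0$. For (3), suppose that $A$ has been extended to a subbundle over
$X_i$. Its extensions to a subbundle over $X_{i+1}$ exist locally and form
a torsor under $\sHom(A,B)(-id)$. The hypothesis gives a global one.
\end{proof}

We now define $d_0$. Choose a finite morphism $\pi:Y\to\PP^{n+1}$ with
$\pi^*\OO(1)=\OO(1)$. Let $S$ be the homogeneous coordinate ring of
$\PP^{n+1}$, with irrelevant ideal $\mathfrak m$. Then
$R=\bigoplus_t\HH^0(Y,\OO(t))$ is a finitely generated torsion-free
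graded $S$-module. Choose $\rho,\ell\geq 0$ such that the $S$-modules $R$
and $\mathrm{Hom}_S(R,S)$ are generated in degrees at most $\rho$ and at
most $\ell$ respectively, and put
$$d_0=\max(3,\ \rho+\ell+1).$$
For projective space we take $\pi$ to be the identity and $\rho=\ell=0$,
which gives $d_0=3$. From now on $d\geq d_0$, and $j\geq 1$ is fixed.

Put $a=(j-1)d+\ell$. Let $N$ be the graded dual of $S/\mathfrak m^{a+1}$,
shifted so that $N_t=(S_{a-t})^*$ for $0\leq t\leq a$ and $N_t=0$
otherwise. The ideal $\mathfrak m^{a+1}$ has a linear resolution.
Dualizing the resolution of $S/\mathfrak m^{a+1}$, which has length
$n+2$, we obtain a resolution of $N$ in which every map except the last is
linear. As $n+2\geq 5$, it begins with
\begin{equation}\label{resolution}
S(-4)^{r_4}\to S(-3)^{r_3}\to S(-2)^{r_2}\to S(-1)^{r_1}\to S^{r_0}\to
N\to 0.
\end{equation}
Since $N$ has finite length, the resolution sheafifies to a bounded exact
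complex of vector bundles. It therefore stays exact after pulling back to
$Y$ or $X$, and after dualizing. Define a bundle $K$ on $Y$ by
\begin{equation}\label{defK}
0\to K\to\OO_Y(-1)^{r_1}\to\OO_Y^{r_0}\to 0 .
\end{equation}
By (\ref{resolution}), $K(2)$ is globally generated. The maximal minors of
the presentation matrix of $N$ generate an ideal of height $n+2$, and the
height of such an ideal is at most $r_1-r_0+1$. Hence $K$ has rank at
least $n+1$.

\begin{lemma}\label{vanishing}
We have $\HH^1(X,\sEnd(K)(t)|_X)=0$ for $t\leq -2$, and
$\HH^2(X,K^{\vee}(t)|_X)=0$ for $t\leq -5$.
\end{lemma}

\begin{proof}
All sheaves in this proof are restricted to $X$. The dual of (\ref{defK}),
together with (\ref{kodaira}), gives $\HH^q(K^{\vee}(t))=0$ for $q=0,1$
and $t\leq -2$. Tensoring (\ref{defK}) with $K^{\vee}(t)$ gives an exact
sequence
$$\HH^0(K^{\vee}(t))^{r_0}\to\HH^1(\sEnd(K)(t))\to
\HH^1(K^{\vee}(t-1))^{r_1},$$
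and the first assertion follows. The second follows from the exact
sequence
$$0\to K^{\vee}\to\OO(2)^{r_2}\to\OO(3)^{r_3}\to\OO(4)^{r_4},$$
because $\HH^2(\OO(t+2))$, $\HH^1(\OO(t+3))$ and $\HH^0(\OO(t+4))$ all
vanish for $t\leq -5$.
\end{proof}

\begin{lemma}\label{section}
The bundle $K(jd)|_X$ has a nowhere vanishing section $\sigma$ which
extends to a section of $K(jd)|_{X_j}$, but not to a section of
$K(jd)|_{X_{j+1}}$.
\end{lemma}

\begin{proof}
Let $M=\bigoplus_t\HH^1(Y,K(t))$. By (\ref{defK}), this graded $R$-module
contains $N\otimes_SR$. Also $M_{-d}=0$, since $\HH^0(Y,\OO(-d))$ and
$\HH^1(Y,\OO(-d-1))$ vanish.

We first find $\nu\in M_0$ such that
\begin{equation}\label{jordan}
f^{j-1}\nu\neq 0,\qquad f^j\nu=0 .
\end{equation}
As $R$ is torsion-free over $S$, there is a homogeneous $S$-linear map
$\lambda:R\to S$ of degree at most $\ell$ such that $g=\lambda(f^{j-1})$
is non-zero. Its degree $e$ is at most $a$. Multiplication $g:N_0\to N_e$
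is dual to the injection $g:S_{a-e}\to S_a$, so $g\nu_0\neq 0$ for some
$\nu_0\in N_0$. Put $\nu=\nu_0\otimes 1$. The map $1\otimes\lambda$ sends
$f^{j-1}\nu$ to $g\nu_0$, so $f^{j-1}\nu\neq 0$. On the other hand
$N\otimes_SR$ is zero in degrees greater than $a+\rho$, and $jd>a+\rho$ by
the choice of $d_0$. This proves (\ref{jordan}).

For each $m\geq 1$, the sequence
$$0\to K((j-m)d)\xrightarrow{f^m}K(jd)\to K(jd)|_{X_m}\to 0$$
has a connecting map $\partial_m:\HH^0(X_m,K(jd))\to M_{(j-m)d}$, whose
image is the kernel of multiplication by $f^m$. These maps satisfy
$$\partial_1(\tau|_X)=f^{m-1}\partial_m(\tau).$$
By (\ref{jordan}) there is a section $\sigma'$ over $X_j$ with
$\partial_j(\sigma')=\nu$. Adding to $\sigma'$ the restriction of a
section over $Y$ does not change this. Since $K(jd)$ is globally generated
on $Y$ and has rank greater than $\dim X$, a general such modification
vanishes nowhere. Let $\sigma$ be its restriction to $X$. Then
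$\partial_1(\sigma)=f^{j-1}\nu\neq 0$. If $\sigma$ extended to $X_{j+1}$,
then $\partial_1(\sigma)$ would lie in $f^jM_{-d}=0$.
\end{proof}

Put $G=K(jd)|_X$, and define a vector bundle $W$ on $X$, of rank at least
$n$, by
\begin{equation}\label{defW}
0\to\OO_X\xrightarrow{\sigma}G\to W\to 0 .
\end{equation}
For example, when $Y=\PP^{n+1}$ and $j=1$ we have $K=\Omega^1_Y$, and the
choice $\sigma=df$ gives $W=\Omega^1_X(d)$.

\begin{propose}\label{seed}
The bundle $W$ has order exactly $j$.
\end{propose}

\begin{proof}
The quotient of $K(jd)|_{X_j}$ by an extension of $\sigma$ extends $W$ to
$X_j$.

Suppose that $W'$ is an extension of $W$ to $X_{j+1}$. For $i\geq 1$, the
dual of (\ref{defW}) gives an exact sequence
$$\HH^1(\OO_X(-id))\to\HH^2(W^{\vee}(-id))\to
\HH^2(K^{\vee}(-(i+j)d)|_X).$$
The outer groups vanish by (\ref{kodaira}) and Lemma \ref{vanishing},
since $(i+j)d\geq 6$. By Lemma \ref{lift}(1), the class of (\ref{defW}) in
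$\HH^1(X,W^{\vee})$ lifts to $\HH^1(X_{j+1},W'^{\vee})$. Thus
(\ref{defW}) is the restriction of an exact sequence
$$0\to\OO_{X_{j+1}}\to G'\to W'\to 0 .$$
In particular $G'$ is a vector bundle extending $G$, and $\sigma$ extends
to a section of $G'$. By Lemmas \ref{vanishing} and \ref{lift}(2), the
identity of $G$ extends to an isomorphism $G'\cong K(jd)|_{X_{j+1}}$. This
contradicts Lemma \ref{section}.
\end{proof}

\begin{cor}\label{hyperbolic}
For $u\gg 0$, the bundle $W(u)\oplus W^{\vee}(-u)$, with its standard
symplectic form, extends to $X_j$ as a symplectic bundle. It does not
extend to $X_{j+1}$ even as a vector bundle.
\end{cor}

\begin{proof}
The first statement holds because $W$ extends to $X_j$. By (\ref{serre}),
for $u\gg 0$ we have $\HH^1(W^{\vee}\otimes W^{\vee}(-2u-id))=0$ for all
$i\geq 1$. By Lemma \ref{lift}(3), an extension of the direct sum to
$X_{j+1}$ would contain an extension of $W(u)$, contrary to Proposition
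\ref{seed}.
\end{proof}

\section{Extension criteria for symplectic bundles and curves}

Let $(V,\omega)$ be a symplectic bundle on $X$, or on some $X_m$, and let
$s$ be a nowhere vanishing section of $V(b)$ with $b>0$. It defines a line
subbundle $L\cong\OO(-b)$, which is isotropic because $\omega$ is
alternating. We have exact sequences
\begin{gather}
0\to L^{\perp}\to V\xrightarrow{\omega(\cdot,s)}\OO(b)\to 0,
\label{perp1}\\
0\to\OO(-b)\to L^{\perp}\to E\to 0, \label{perp2}
\end{gather}
the second of which defines $E$. The bundle $E$ inherits a symplectic
form, and its rank is two less than that of $V$. We call it the {\it
reduction} of $V$ by $s$.

\begin{propose}\label{rebuild}
Let $E$ be the reduction of a symplectic bundle $V$ on $X$ by a section
$s$ of $V(b)$. Assume that $\HH^2(X,V(t))=0$ for all $t<-b$.
\begin{enumerate}
\item If $E$ extends to $X_m$ as a symplectic bundle, then so does $V$.
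\item If $n\geq 4$ and $E$ extends to $X_m$ as a vector bundle, then so
does $V$.
\end{enumerate}
\end{propose}

\begin{proof}
For $i\geq 1$, (\ref{perp1}) gives an exact sequence
$$\HH^1(\OO_X(-id))\to\HH^2(L^{\perp}(-b-id))\to\HH^2(V(-b-id)).$$
By (\ref{kodaira}) and the hypothesis,
\begin{equation}\label{key}
\HH^2(X,L^{\perp}(-b-id))=0\qquad(i\geq 1).
\end{equation}

We begin with (2). Since $n\geq 4$, we have $\HH^3(\OO_X(-2b-id))=0$. So
(\ref{perp2}) and (\ref{key}) give $\HH^2(E(-b-id))=0$. The class of
(\ref{perp2}) lies in $\HH^1(E^{\vee}(-b))$, and $E^{\vee}\cong E$. By
Lemma \ref{lift}(1) this class lifts to $X_m$, which yields an extension
of $L^{\perp}$. The class of (\ref{perp1}) lies in
$\HH^1(L^{\perp}(-b))$. It lifts in turn by (\ref{key}), and this yields
an extension of $V$.

For (1) we lift both sequences at once. Let $E'$ be a symplectic extension
of $E$ to $X_m$. On $X_m$ form the orthogonal sum
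$$V_0=E'\oplus\big(\OO(-b)\oplus\OO(b)\big).$$
Write $x,y$ for dual local frames of $\OO(-b)$ and $\OO(b)$, with
$\omega(y,x)=1$. Call a local automorphism of $V_0|_{X_i}$ {\it
admissible} if it preserves $\omega$, fixes $x$, and induces the identity
on $x^{\perp}/x=E'|_{X_i}$. The admissible automorphisms are exactly those
of the form
\begin{equation}\label{heis}
x\mapsto x,\qquad v\mapsto v+\omega(v,w)x\quad(v\in E'),\qquad
y\mapsto y+w+zx .
\end{equation}
Taking the frames into account, $(w,z)$ is an arbitrary section of
$E'(-b)\oplus\OO(-2b)$. Hence, over an affine open set, an admissible
automorphism on $X_i$ lifts to one on $X_{i+1}$ whenever $i<m$.

Choose a finite affine cover $\{U_{\alpha}\}$ of $X$. A splitting of
(\ref{perp1}) over $U_{\alpha}$ gives a symplectic isomorphism between $V$
and $V_0|_X$ over $U_{\alpha}$, which is the identity on $\OO(-b)$ and on
$E$. So $V$ is obtained by gluing copies of $V_0|_X$ along a cocycle
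$g_{\alpha\beta}$ of admissible automorphisms. It suffices to lift this
cocycle to $X_m$.

Suppose that it has been lifted to $X_i$, where $1\leq i<m$. Lift each
$g_{\alpha\beta}$ further to an admissible automorphism $\tilde
g_{\alpha\beta}$ on $X_{i+1}$, and write
$$\tilde g_{\alpha\beta}\,\tilde g_{\beta\gamma}\,\tilde
g_{\alpha\gamma}^{-1}=1+\phi_{\alpha\beta\gamma}.$$
The ideal of $X_i$ in $X_{i+1}$ is $\OO_X(-id)$. So the
$\phi_{\alpha\beta\gamma}$, transported to $V$ by the local isomorphisms,
form a \v{C}ech $2$-cocycle with values in $\mathcal N(-id)$. Here
$\mathcal N\subset\sEnd(V)$ is the sheaf of those $\phi$ which satisfy
$$\omega(\phi v,v')+\omega(v,\phi v')=0,\qquad \phi(L)=0,\qquad
\phi(L^{\perp})\subset L .$$
Changing the $\tilde g_{\alpha\beta}$ alters this cocycle by an arbitrary
coboundary. The obstruction to lifting therefore lies in
$\HH^2(X,\mathcal N(-id))$.

Consider the map
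$$L^{\perp}(-b)\to\mathcal N,\qquad
u\mapsto\big(v\mapsto\omega(v,s)u+\omega(v,u)s\big).$$
In the local coordinates of (\ref{heis}), it sends $w+zx$ to the element
with parameters $(w,2z)$. It is thus an isomorphism, and the obstruction
vanishes by (\ref{key}).
\end{proof}

\begin{lemma}\label{choose}
Let $V$ be a symplectic bundle on $X$ of rank greater than $n$, which
extends to $X_j$ as a symplectic bundle. For $b\gg 0$, a general section
$s$ of $V(b)$ vanishes nowhere. The reduction $E$ of $V$ by $s$ extends to
$X_j$ as a symplectic bundle, and $\HH^0(X,E)=0$.
\end{lemma}

\begin{proof}
For large $b$ the bundle $V(b)$ is globally generated, so a general
section has no zero. Also $\HH^1(V(b-id))=0$ for $1\leq i<j$. By Lemma
\ref{lift}(1), $s$ lifts to a section of $V'(b)$, where $V'$ is a
symplectic extension of $V$ to $X_j$. The reduction of $V'$ by this lift
extends $E$.

Since $\HH^1(\OO_X(-b))=0$, every section of $E$ comes from a section $v$
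of $V$ with $\omega(v,s)=0$. The injectivity of $v\mapsto\omega(v,s)$ on
$\HH^0(V)$ is an open condition on $s$, so it is enough to find one $s$
for which it holds. Choose distinct points $p_1,\dots,p_h$ and linear
forms $\lambda_k$ on the fibres of $V$ at $p_k$, such that
$v\mapsto(\lambda_k(v(p_k)))_k$ is injective on $\HH^0(V)$. They can be
chosen one at a time, because a non-zero section is non-zero at infinitely
many points. For $b\gg 0$ the values of $s$ at the $p_k$ can be prescribed
arbitrarily. We prescribe them so that $\omega(\cdot,s(p_k))=\lambda_k$,
after trivializing $\OO(b)$ at these points.
\end{proof}

The remaining two statements pass from bundles to curves. A surface in $Y$
means a closed subscheme of pure dimension two.

\begin{lemma}\label{curves}
Let $n=3$ and let $C\subset X$ be a smooth curve.
\begin{enumerate}
\item If $C=X\cap\Sigma$ as schemes for a surface $\Sigma\subset Y$, then
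$C$ has infinite order.
\item $C$ extends to $X_2$ if and only if {\rm (\ref{normal})} splits.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the local ring of $\Sigma$ at a closed point of $C$ has dimension
two, and its quotient by $f$ is regular of dimension one. So $\Sigma$ is
smooth along $C$, and is locally defined there by two equations in $Y$.
Then $\Sigma\cap X_m$ extends $C$ for every $m$.

For (2), write the ideal of $C$ in $Y$ locally as $(g_1,g_2,f)$. The local
extensions of $C$ to $X_2$ are given by the ideals
$(g_1+a_1f,\,g_2+a_2f,\,f^2)$, and they correspond bijectively to the
classes of $a_1,a_2$ in $\OO_C$. Taking the image of such an ideal in
$N_{C/Y}^{\vee}$ identifies the sheaf of local extensions with the sheaf
of complements to the line subbundle spanned by $f$. The global sections
of the latter are the splittings of (\ref{normal}).
\end{proof}

\begin{propose}\label{zero}
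Let $n=3$ and let $E$ be a rank two bundle on $X$ with trivial determinant
and of order $j$. For $t\gg 0$, the zero scheme $C$ of a general section
of $E(t)$ is a smooth connected curve of order $j$, and
$\omega_C\cong\omega_X(2t)|_C$.
\end{propose}

\begin{proof}
For large $t$ the bundle $E(t)$ is globally generated and has non-zero
second Chern class, so $C$ is a non-empty smooth curve. Its normal bundle
in $X$ is $E(t)|_C$, which gives the formula for $\omega_C$. The Koszul
sequence of the section is
\begin{equation}\label{koszul}
0\to\OO_X(-2t)\to E(-t)\to I_C\to 0 .
\end{equation}
By (\ref{kodaira}) and (\ref{serre}) we get $\HH^1(I_C)=0$, so $C$ is
connected.

Let $E'$ extend $E$ to $X_j$. For $t\gg 0$ the section lifts to $E'(t)$ by
Lemma \ref{lift}(1), and the zero scheme of the lift extends $C$ to $X_j$.

Conversely, let $C'\subset X_m$ be an extension of $C$, with ideal sheaf
$I'$. We show that $E$ extends to $X_m$. The two local equations of $C'$
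form a regular sequence on $X$, and also on the Cohen--Macaulay scheme
$X_m$. Their Koszul complex shows that $I'\otimes\OO_X=I_C$ and that
$\mathcal{T}or_q^{\OO_{X_m}}(I',\OO_X)=0$ for $q>0$. Therefore
$$\Ext^q_{X_m}(I',F)=\Ext^q_X(I_C,F)$$
for every coherent $\OO_X$-module $F$. For $i\geq 1$, (\ref{koszul}) gives
an exact sequence
$$\HH^1(\OO_X(-id))\to\Ext^2_X(I_C,\OO_X(-2t-id))\to
\HH^2(E^{\vee}(-t-id)).$$
For $t\gg 0$ the outer terms vanish for all $i\geq 1$. Filtering
$\OO_{X_m}(-2t)$ by the powers of $f$, we conclude that
$$\Ext^1_{X_m}(I',\OO_{X_m}(-2t))\to\Ext^1_X(I_C,\OO_X(-2t))$$
is surjective. So (\ref{koszul}) is the restriction of an exact sequence
$$0\to\OO_{X_m}(-2t)\to E''\to I'\to 0 .$$
The sheaf $E''$ restricts to the vector bundle $E(-t)$, and
$\mathcal{T}or_1^{\OO_{X_m}}(E'',\OO_X)=0$. By the local criterion of
flatness it is locally free. Hence $m\leq j$.
\end{proof}

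\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $V$ be the symplectic bundle of Corollary \ref{hyperbolic}. Its rank
is even and at least $2n$. Apply Lemma \ref{choose} repeatedly, for as
long as the rank exceeds $n$. At each step take $b$ so large that the
hypothesis of Proposition \ref{rebuild} holds, which is possible by
(\ref{serre}). After at least one step we arrive at a symplectic bundle
$E$ of rank $n-1$ or $n$, whichever is even. It extends to $X_j$, and
$\HH^0(X,E)=0$.

Suppose that $E$ extends to a vector bundle $E'$ on $X_{j+1}$. If $n\geq
4$, apply Proposition \ref{rebuild}(2) to the steps in reverse order. It
shows that $V$ extends to $X_{j+1}$, contrary to Corollary
\ref{hyperbolic}.

If $n=3$, then $E$ has rank two and its symplectic form is a
trivialization of $\det E$. By (\ref{kodaira}) and Lemma \ref{lift}(2),
this trivialization extends to $\det E'$. So $E'$ is a symplectic
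extension of $E$. Applying Proposition \ref{rebuild}(1) to the steps in
reverse order gives the same contradiction. Thus $E$ has order exactly $j$
in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Apply Proposition \ref{zero} to the rank two bundle $E$ just constructed.
The resulting curve has order $j$, and (a) and (b) follow from Lemma
\ref{curves}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $X\subset\PP^4$ be a hypersurface of degree $d$. Then
$\omega_X=\OO_X(d-5)$, so $\omega_C\cong\OO_C(2t+d-5)$ and $C$ is
subcanonical. The group $\mathrm{Pic}\,X$ is generated by $\OO_X(1)$. A
rank two bundle with trivial determinant is therefore stable as soon as it
has no non-zero section, and we arranged that $\HH^0(X,E)=0$.
\end{proof}

\end{document}
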